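# A short proof of the Garling–Montgomery-Smith theorem on complemented subspaces of interpolation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garling and Montgomery-Smith showed that a quotient of a subspace of a separable Banach space $X$ can be complemented in every real and complex interpolation space between two copies of $X\oplus V$. We prove their theorem, with its almost isometric estimates, by gluing the two endpoint spaces along a single linear relation. The embedding and the projection can both be read off from this relation. The proof needs none of the original dimension hypotheses.

## 1. The theorem and its background

Scalars are real or complex, and all direct sums carry the sum norm. A *quotient map* sends the open unit ball onto the open unit ball. For a Banach couple $(A_0,A_1)$ we write $\Delta=A_0\cap A_1$ and $\Sigma=A_0+A_1$, with their usual norms.

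We use the terminology of [3]. An *exponential interpolation method $I$ of exponent* $\theta\in(0,1)$ assigns to each couple a Banach space $A_I$ with $\Delta\subseteq A_I\subseteq\Sigma$. For some constant $c\ge1$, both inclusions have norm at most $c$, and every map of couples $U:(A_0,A_1)\to(B_0,B_1)$ satisfies

$$
\|U\|_{A_I\to B_I}\le c\,\|U\|_{A_0\to B_0}^{1-\theta}\,\|U\|_{A_1\to B_1}^{\theta}. \tag{1}
$$

The method is *exact* if $c=1$. The real and complex methods are exponential, and the complex method is exact.

**Theorem.** *For $i=0,1$, let $Y_i$ be a closed subspace of a Banach space $X_i$, let $Q_i:Y_i\to Z$ be a quotient map with separable kernel $K_i$, and let $V_i$ be an infinite-dimensional Banach space. Let $0<\varepsilon<1$ and $0<\theta_0\le\theta_1<1$. Then there are a Banach couple $(A_0,A_1)$, a closed subspace $W$ of $A_0+A_1$, and linear maps $P:W\to Z$ and $E:Z\to W$ such that:*

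*(i) $A_i$ is isometric to $X_i\oplus V_i$ for $i=0,1$;*

*(ii) $PE=\mathrm{Id}_Z$.*

*Moreover, for every exponential method $I$, of any exponent $\theta$:*

*(iii) $A_I\subseteq W$ and $P:A_I\to Z$ is bounded, with norm at most $1$ if $I$ is exact;*

*(iv) $E(Z)\subseteq A_I$ and $E:Z\to A_I$ is bounded, with norm less than $1+\varepsilon/3$ if $I$ is exact and $\theta_0\le\theta\le\theta_1$.*

Thus $EP$ is a bounded projection of $A_I$ onto a subspace isomorphic to $Z$. If $I$ is exact and $\theta_0\le\theta\le\theta_1$, this subspace is $(1+\varepsilon)$-isomorphic to $Z$ and $(1+\varepsilon)$-complemented.

### Previous results

Pisier constructed a couple, with endpoints isometric to $L_1$ and to a dense subspace of $c_0$, such that $c_0$ is finitely represented in all its complex interpolation spaces (see [2] and the introduction of [3]).

Garling and Montgomery-Smith [3, Theorem 1] proved the theorem above under the additional assumptions that $X_i$ and $V_i$ are separable and that

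$$
\dim Y_0=\dim Y_1,\qquad \dim X_0/Y_0=\dim X_1/Y_1,\qquad \dim K_0=\dim K_1 .
$$

Their bound in (iii) for exact methods is $1+\varepsilon/3$, for $\theta_0\le\theta\le\theta_1$. They deduced that non-trivial cotype, the Radon–Nikodym property and the AUMD property do not pass to interpolation spaces.

Theirs is the only earlier proof of the general theorem that I know. It first uses two lifting and extension lemmas to construct Markushevich bases of $X_i$ compatible with the chain $K_i\subseteq Y_i\subseteq X_i$ and with a Markushevich basis of $Z$. It then embeds the endpoints in a sum of five copies of $\ell_\infty$, and estimates four families of vectors and four families of functionals. Finally, it obtains $P$ from the difference of two operators into an auxiliary quotient of $X_0\oplus X_1$.

### What is new

The main contribution is a simpler proof. We choose small operators $T_i:Y_i\to V_{1-i}$ and glue $X_0\oplus V_0$ to $X_1\oplus V_1$ by the relation

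$$
y_0+T_1y_1=y_1+T_0y_0\qquad\text{whenever }Q_0y_0=Q_1y_1 .
$$

The required maps are then

$$
E(Q_0y_0)=y_0-T_0y_0,\qquad P(y_0+v_0+y_1+v_1)=Q_0y_0+Q_1y_1 .
$$

No coordinates on $Z$ or $X_i/Y_i$ are used, so the compatible bases and both lemmas are unnecessary. The map $P$ is contractive by construction, so the estimates on functionals and the correction operator are also unnecessary. Only $E$ has to be estimated.

The weaker hypotheses and the better bound in (iii) are by-products. So is an isometric result for $\ell_1$, given in Section 4.

Two ideas are retained from [3]. One is to let $V_{1-i}$ absorb the kernel $K_i$ with rapidly decreasing weights. The other is to estimate $Ez$ as an element of $\Delta$ minus two small errors. Describing a couple through a quotient of $A_0\oplus A_1$ is standard; see, for example, [4].

## 2. Three elementary facts

Facts A and B are standard (compare [1, Chapter 3]). Fact C is a weak form of Markushevich's theorem [5, 1.f.3]. We include their proofs. In A and B, $(A_0,A_1)$ is any Banach couple and $I$ is exponential of exponent $\theta$.

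**Fact A.** *If $a\in\Delta$, then $\|a\|_{A_I}\le c^2\|a\|_{A_0}^{1-\theta}\|a\|_{A_1}^{\theta}$.*

*Proof.* Apply (1) to the map $\lambda\mapsto\lambda a$ on the scalar couple. In the interpolation space of that couple, $1$ has norm at most $c$. ∎

**Fact B.** *Every closed subspace $W$ of $\Sigma$ that contains $\Delta$ also contains $A_I$.*

*Proof.* Since $\Delta\subseteq W$, the formulas $\pi_i(a_0+a_1)=a_i+W$, for $i=0,1$, define maps of couples into $(\Sigma/W,\Sigma/W)$. Each vanishes on one endpoint, so by (1) each vanishes on $A_I$. Their sum is the quotient map $\Sigma\to\Sigma/W$. ∎

**Fact C.** *Every separable Banach space $K$ has a sequence of unit vectors $k_n$ and functionals $f_n\in K^*$ such that $f_n(k_m)=\delta_{nm}$ and the $f_n$ separate points. The sequence is finite (possibly empty) exactly when $\dim K<\infty$.*

*Proof.* Take a sequence $(g_n)$ in $K^*$ that separates points, and discard each term that lies in the span of its predecessors. By linear independence, there is a unit vector $k_n\in\bigcap_{m<n}\ker g_m$ with $g_n(k_n)\neq0$. Define recursively

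$$
f_n=\frac{1}{g_n(k_n)}\Big(g_n-\sum_{m<n}g_n(k_m)f_m\Big).
$$

Induction gives $f_n(k_m)=\delta_{nm}$. The $f_n$ have the same span as the $g_n$, so they separate points. The last assertion follows from these two properties. ∎

## 3. Proof of the theorem

### Step 1. Two small operators

For $i=0,1$, take a system $(k_n^i,f_n^i)$ for $K_i$ as in Fact C, indexed from $n=1$. Extend each $f_n^i$ to a bounded functional on $Y_i$, and note that $\|f_n^i\|\ge1$. Fact C, applied to a closed separable infinite-dimensional subspace of $V_{1-i}$, also gives unit vectors $u_1^i,u_2^i,\dots\in V_{1-i}$ that admit biorthogonal functionals.

For $0<\delta<1$ and $t>0$, put

$$
\mu_n^i=\delta\,(2\|f_n^i\|)^{-n},\qquad \sigma(t)=\sum_{i,n}\|f_n^i\|\,(\mu_n^i)^t .
$$

The terms with $n\ge1/t$ are at most $2^{-nt}$, so $\sigma(t)<\infty$ for every $t>0$. Also, $\sigma(t)$ is non-increasing in $t$, and for fixed $t$ it is proportional to $\delta^t$. Fix $\delta$ so small that

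$$
\sigma\big(\min\{\theta_0,1-\theta_1\}\big)<\varepsilon/6. \tag{2}
$$

Define bounded operators $T_i:Y_i\to V_{1-i}$ by

$$
T_iy=\sum_n f_n^i(y)\,\mu_n^iu_n^i. \tag{3}
$$

If $T_iy=0$, then $f_n^i(y)=0$ for every $n$. Hence $T_i$ is injective on $K_i$.

### Step 2. The couple

Let $A_i=X_i\oplus V_i$, and let

$$
N=\Big\{\big((y_0,T_1y_1),\,-(y_1,T_0y_0)\big):\ y_i\in Y_i,\ Q_0y_0=Q_1y_1\Big\}\subseteq A_0\oplus A_1 .
$$

Up to signs and the order of the coordinates, $N$ is the graph of a bounded operator on a closed subspace of $Y_0\oplus Y_1$. It is therefore closed.

Moreover, $N$ meets each $A_i$ only in $0$. Indeed, suppose that the component $(y_1,T_0y_0)$ vanishes. Then $y_1=0$, so $y_0\in K_0$, and $T_0y_0=0$ forces $y_0=0$. The other case is symmetric.

Thus $A_0$ and $A_1$ inject continuously into the Banach space $\Sigma=(A_0\oplus A_1)/N$. With their original norms they form a Banach couple, whose sum is isometrically $\Sigma$. This proves (i).

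From now on we regard $X_i$ and $V_i$ as subsets of $\Sigma$. By the definition of $N$, the following identity holds in $\Sigma$:

$$
y_0+T_1y_1=y_1+T_0y_0\qquad\text{whenever }Q_0y_0=Q_1y_1. \tag{4}
$$

The intersection $\Delta$ consists exactly of these elements.

### Step 3. The map $P$

The closed subspace $M=(Y_0\oplus V_0)\oplus(Y_1\oplus V_1)$ of $A_0\oplus A_1$ contains $N$. Hence $W=M/N$ is, isometrically, a closed subspace of $\Sigma$. It contains $\Delta$, so by Fact B it contains every $A_I$.

The contraction

$$
M\to Z,\qquad \big((y_0,v_0),(y_1,v_1)\big)\mapsto Q_0y_0+Q_1y_1
$$

vanishes on $N$, so it induces a contraction $P:W\to Z$. The inclusion $A_I\to\Sigma$ has norm at most $c$, and therefore $\|P\|_{A_I\to Z}\le c$. This proves (iii).

### Step 4. The map $E$

Given $z\in Z$, choose $y_i\in Y_i$ with $Q_iy_i=z$. By (4) we may set

$$
Ez=y_0-T_0y_0=y_1-T_1y_1\in W .
$$

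The first expression does not involve $y_1$, and the second does not involve $y_0$. So $Ez$ depends on neither choice. The map $E$ is linear, and $PEz=Q_0y_0=z$. This proves (ii).

Now let $I$ be exponential of exponent $\theta$, and put $\alpha=\min\{\theta,1-\theta\}$. Applying (4) to the pairs $(k_n^0,0)$ and $(0,k_n^1)$ gives

$$
k_n^i=T_ik_n^i=\mu_n^iu_n^i\quad\text{in }\Sigma .
$$

This vector has norm $1$ in $A_i$ and norm $\mu_n^i<1$ in $A_{1-i}$. By Fact A, its norm in $A_I$ is at most $c^2(\mu_n^i)^\alpha$.

Since $\sigma(\alpha)<\infty$, the series (3) converges absolutely in $A_I$. Its sum there is still $T_iy$, because $A_I$ and $A_{1-i}$ both embed continuously in $\Sigma$. Consequently, for the chosen lifts $y_0,y_1$ of $z$,

$$
\|T_0y_0\|_{A_I}+\|T_1y_1\|_{A_I}\le c^2s,\qquad\text{where}\quad s=s(y_0,y_1)=\sum_{i,n}|f_n^i(y_i)|\,(\mu_n^i)^\alpha .
$$

Let $r\in\Delta$ be the common value in (4). By (3), $\|T_iy_i\|_{V_{1-i}}\le s$, so $\|r\|_\Delta\le\max_i\|y_i\|+s$. Since

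$$
Ez=r-T_0y_0-T_1y_1,
$$

we conclude that $Ez\in A_I$ and

$$
\|Ez\|_{A_I}\le c^2\Big(\max_i\|y_i\|+2\,s(y_0,y_1)\Big). \tag{5}
$$

Finally, $s(y_0,y_1)\le\sigma(\alpha)\max_i\|y_i\|$, and both $\|y_i\|$ can be taken arbitrarily close to $\|z\|$. Hence

$$
\|E\|_{Z\to A_I}\le c^2\big(1+2\sigma(\alpha)\big)<\infty .
$$

If $c=1$ and $\theta_0\le\theta\le\theta_1$, this bound is less than $1+\varepsilon/3$ by (2). This proves (iv) and completes the proof. ∎

## 4. An isometric consequence

The theorem of [3] gives the following statement up to a factor $1+\varepsilon$, for exponents in a prescribed compact interval. Estimate (5) removes both restrictions.

**Corollary.** *For every separable Banach space $Z$ there is a Banach couple $(A_0,A_1)$, with both endpoints isometric to $\ell_1$, such that $Z$ is isometric to a $1$-complemented subspace of $A_I$ for every exact exponential method $I$ of every exponent.*

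*Proof.* Let $(z_m)$ be a dense sequence in the unit ball of $Z$ in which every term is repeated infinitely often. Then $Qe_m=z_m$ defines a quotient map $Q:\ell_1\to Z$. Carry out the construction with $X_i=Y_i=V_i=\ell_1$ and $Q_i=Q$.

When applying Fact C to $\ker Q$, start from the coordinate functionals. We may then take each extension $f_n^i$ to be a finite linear combination of coordinate functionals. Thus $f_n^i(e_m)\to0$ as $m\to\infty$.

Fix an exact method $I$. Since $\sigma(\alpha)<\infty$, dominated convergence gives $s(e_m,e_m)\to0$. By (5),

$$
\limsup_{m\to\infty}\|Ez_m\|_{A_I}\le1 .
$$

Every term is repeated infinitely often, so $\|Ez_m\|_{A_I}\le1$ for all $m$. By density and the boundedness of $E$, it follows that $\|E\|_{Z\to A_I}\le1$. Since also $\|P\|_{A_I\to Z}\le1$ and $PE=\mathrm{Id}_Z$, the map $E$ is an isometry and $EP$ is a contractive projection onto its range. ∎

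**Remark.** Neither the theorem of [3] nor ours asserts that $\Delta$ is dense in the endpoints. In our construction $\Delta\subseteq Y_i\oplus V_i$, so it is not dense in $A_i$ when $Y_i\ne X_i$.

In the corollary, density does hold if we choose $u_n^i=e_n$. The kernel of $Q$ is infinite-dimensional, so every $u_n^i$ lies in $\Delta$. The closure of $\Delta$ in $A_i$ therefore contains $V_i$, and by (4) it also contains $Y_i=X_i$.
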